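\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\ww}{\boldsymbol{c}_{\infty}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\RR}{\boldsymbol{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[A pointwise proof of entropy decay]{A pointwise proof of the trend to equilibrium for complex balanced reaction-diffusion systems}
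\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Desvillettes, Fellner and Tang proved an entropy entropy-dissipation inequality, and hence exponential convergence to equilibrium, for complex balanced reaction-diffusion systems without boundary equilibria. We give a short proof of their theorem. The inequality is obtained by integrating one estimate between two vectors of $\R^N$, namely the concentrations at a point and their spatial average. Near the equilibrium, this estimate is linear algebra in logarithmic variables; elsewhere, it holds because a positive lower semicontinuous function has a positive minimum on a compact set. No convex envelope, Hessian or decomposition of the domain is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main result}

Since the work of Horn and Jackson \cite{HJ72}, the relative entropy has been the basic tool for studying complex balanced reaction networks; see \cite{Fei19} for the theory of the corresponding ODEs. When the substances also diffuse, the entropy is dissipated by two mechanisms, and neither is sufficient alone to select the equilibrium. Desvillettes, Fellner and Tang \cite[Theorem 1.1]{DFT17} showed that together they force exponential decay, as long as there are no boundary equilibria. The purpose of this paper is to give a simpler proof of that theorem.

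\medskip
We consider $N$ substances and finitely many reactions $y_r\to y_r'$ with rate constants $k_r>0$. The vectors $y_r,y_r'\in\{0,1,2,\ldots\}^N$ are called \emph{complexes}. Let $\Omega\subset\R^n$ be a bounded connected open set with Lipschitz (for instance $C^2$) boundary, rescaled so that $|\Omega|=1$, and let $\mathbb D=\mathrm{diag}(d_1,\ldots,d_N)$ with all $d_i>0$. Under mass action kinetics, the concentrations $\cc=(c_1,\ldots,c_N)$ solve
\begin{equation}\label{sys}
\partial_t\cc-\mathbb D\Delta\cc=\RR(\cc):=\sum_r k_r\,\cc^{y_r}(y_r'-y_r)\ \text{ in }\Omega,\qquad
\nabla\cc\cdot\nu=0\ \text{ on }\partial\Omega,\qquad \cc(0)=\cc_0 .
\end{equation}
Let $W$ be the matrix with rows $y_r'-y_r$, and let the rows of $\Q\in\R^{m\times N}$ be a basis of $\ker W$. Then
\begin{equation}\label{ker}
\ker\Q=\operatorname{ran}W^{\top}.
\end{equation}
In particular $\Q\RR=0$, so the \emph{mass vector} $M=\Q\,\overline{\cc}$, where $\overline{\cc}=\int_\Omega\cc\,dx$, is formally conserved. If $m=0$, all conditions involving $\Q$ are void.

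\begin{definition}[Equilibria]
A vector $\zz\in\R_+^N$ is a \emph{complex balance equilibrium} if
\begin{equation}\label{cb}
\sum_{r:\,y_r=y}k_r\zz^{y_r}=\sum_{r:\,y_r'=y}k_r\zz^{y_r}\qquad\text{for every complex }y .
\end{equation}
It is a \emph{boundary equilibrium} if, in addition, one of its components vanishes.
\end{definition}

We fix $M\in\R^m$ and assume throughout:
\begin{itemize}
\item[(H)] there is a strictly positive complex balance equilibrium $\ww$ with $\Q\ww=M$, and there is no boundary equilibrium $\zz$ with $\Q\zz=M$.
\end{itemize}
This covers the setting of \cite{DFT17}, that is, a complex balanced network without boundary equilibria and $M\in\R^m_{>0}$. The vector $\ww$ is determined by $M$ and the network (Lemma \ref{lem:G}).

\medskip
The entropy method compares a Lyapunov functional with its dissipation. Here both are built from
\[
\Psi(x;y)=x\log(x/y)-x+y,
\]
extended to $\R_+^2$ by $\Psi(0;y)=y$ and by $\Psi(x;0)=+\infty$ for $x>0$. For $\zz,\ba\in\R_+^N$, we set
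\[
E(\zz|\ba)=\sum_{i=1}^N\Psi(z_i;a_i),\qquad
G(\zz)=\sum_r k_r\ww^{y_r}\,\Psi\Bigl(\frac{\zz^{y_r}}{\ww^{y_r}};\frac{\zz^{y_r'}}{\ww^{y_r'}}\Bigr).
\]
The relative entropy and the entropy dissipation of $\cc:\Omega\to\R_+^N$ are
\[
\E(\cc|\ww)=\int_\Omega E(\cc|\ww)\,dx,\qquad
\D(\cc)=\sum_{i=1}^N d_i\int_\Omega\frac{|\nabla c_i|^2}{c_i}\,dx+\int_\Omega G(\cc)\,dx .
\]
As usual, $\int_\Omega|\nabla f|^2/f\,dx$ means $4\|\nabla\sqrt f\|^2$ if $\sqrt f\in H^1(\Omega)$, and $+\infty$ otherwise.

\begin{theorem}[Entropy inequality and exponential decay, {\cite[Theorem 1.1]{DFT17}}]\label{main}\hfill\\
Assume {\rm(H)} and let $K>0$. There is $\lambda>0$, depending only on $\Omega$, the $d_i$, the network with its rate constants, $M$ and $K$, with the following properties.
\begin{itemize}
\item[(a)] Every integrable $\cc:\Omega\to\R_+^N$ with $\Q\,\overline{\cc}=M$ and $E(\overline{\cc}|\ww)\le K$ satisfies
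\begin{equation}\label{eed}
\D(\cc)\ge\lambda\,\E(\cc|\ww).
\end{equation}
\item[(b)] Let $\cc_0\in L^1(\Omega)^N$ be nonnegative, with $\Q\,\overline{\cc_0}=M$ and $\E(\cc_0|\ww)<\infty$. Then \eqref{sys} has a global renormalised solution. Every renormalised solution for which
\begin{equation}\label{law}
\E(\cc(t)|\ww)+\int_s^t\D(\cc(\tau))\,d\tau\le\E(\cc(s)|\ww)\qquad\text{for a.a. }t\ge s>0
\end{equation}
satisfies
\begin{equation}\label{decay}
\sum_{i=1}^N\|c_i(t)-c_{i,\infty}\|_{L^1(\Omega)}^2\le Ce^{-\lambda t}\qquad\text{for all }t>0,
\end{equation}
where $C$ depends only on $\E(\cc_0|\ww)$ and on the same data as $\lambda$.
\end{itemize}
\end{theorem}

\begin{remark}[Renormalised solutions]
Following Fischer \cite{Fis15}, a nonnegative $\cc$ with $c_i\in L^\infty_{loc}(\R_+;L^1(\Omega))$ and $\sqrt{c_i}\in L^2_{loc}(\R_+;H^1(\Omega))$ is a renormalised solution if, for every smooth $\xi:\R_+^N\to\R$ with $\nabla\xi$ compactly supported, every $\psi\in C^\infty(\overline\Omega\times\R_+)$ and a.a.\ $T>0$,
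\begin{multline}\label{renorm}
\int_\Omega\xi(\cc(T))\psi(T)\,dx-\int_\Omega\xi(\cc_0)\psi(0)\,dx
=\int_0^T\!\!\int_\Omega\Bigl(\xi(\cc)\,\partial_t\psi+\psi\,\nabla\xi(\cc)\cdot\RR(\cc)\\
-\sum_i d_i\,\partial_i\xi(\cc)\,\nabla c_i\cdot\nabla\psi
-\psi\sum_{i,j}d_i\,\partial_i\partial_j\xi(\cc)\,\nabla c_i\cdot\nabla c_j\Bigr)dx\,dt .
\end{multline}
This specifies $\cc(t)$ only for almost all $t$. In \eqref{decay}, $\cc$ denotes the representative that is weakly continuous with values in $L^1$; see the Appendix.
\end{remark}

The proof rests on the estimate
\begin{equation}\label{idea}
E(\ba|\ww)\le\Lambda\bigl(E(\zz|\ba)+G(\zz)\bigr),
\end{equation}
in which $\ba$ obeys the constraints imposed on $\overline{\cc}$, while $\zz\in\R_+^N$ is \emph{arbitrary}. We take $\ba=\overline{\cc}$ and $\zz=\cc(x)$ and integrate over $\Omega$. The first term on the right is then controlled by the diffusion through the Logarithmic Sobolev inequality, and the second is exactly the dissipation due to the reactions.

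\medskip
The relation to earlier work is as follows.
\begin{itemize}
\item[(i)] Inequalities like \eqref{eed} were obtained for detailed balanced systems by compactness in function spaces \cite{GGH96}, by direct estimates for particular reactions \cite{DF06}, and by convexification \cite{MHM15}; see the survey \cite{Mie16}. The proof in \cite{DFT17} follows \cite{MHM15}. It applies Jensen's inequality to the convex envelope of $\lambda_1E(\cdot|\ww)+G$, for a suitable $\lambda_1>0$. It then shows by third order estimates that this function equals its envelope near $\ww$, and finally studies the Hessian of $G$.

\item[(ii)] The most elementary earlier proof that we know is due to Fellner and Tang \cite{FT18}, building on \cite{FT17} and \cite[Section 2.3]{DFT17}. It avoids convexification by transferring the reaction terms first from $\sqrt{\cc}$ to $\overline{\sqrt{\cc}}$, using a decomposition of $\Omega$ and Poincar\'e's inequality, and then to $\sqrt{\overline{\cc}}$. What remains is a finite-dimensional inequality, proved by contradiction. That work also removes the assumption \eqref{law} by means of \cite{Fis17}. For later extensions, see \cite{DPT24,AKT26}.

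\item[(iii)] The envelope in (i) and the transfers in (ii) serve the same purpose, which is to move the nonconvex function $G$ from $\cc(x)$ to $\overline{\cc}$. With \eqref{idea}, this step disappears. Moreover, our proof of \eqref{idea} is no longer than that of its special case $\zz=\ba$, which both earlier proofs need in some form. Using \eqref{idea} and proving it in logarithmic variables is the contribution of this paper. The other ingredients are known. The splitting of the entropy and the use of the Logarithmic Sobolev inequality are as in \cite{MHM15,DFT17}, and so is the separate treatment of states near and far from $\ww$. The orthogonality argument \eqref{birch} is a quantitative form of the classical proof of uniqueness of $\ww$ \cite{HJ72,Fei19}.
\end{itemize}

\medskip
\noindent{\bf Outline:} Section \ref{sec:pointwise} proves \eqref{idea}, and Section \ref{sec:pde} deduces Theorem \ref{main}. Part (a) quotes only the Logarithmic Sobolev inequality. Part (b) also quotes Fischer's results on the existence of renormalised solutions and on their entropy bound. The Appendix deals with the choice of representative in time.

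\medskip
\noindent{\bf Notations:} We write $\R_+=[0,\infty)$ and $\zz^y=\prod_iz_i^{y_i}$, with $0^0=1$. Quotients and logarithms of vectors are taken componentwise. The Euclidean norm is $|\cdot|$ and the norm of $L^2(\Omega)$ is $\|\cdot\|$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on the network, its rate constants and $\ww$.

\section{Proof of the main result}

\subsection{A pointwise entropy entropy-dissipation estimate}\label{sec:pointwise}\hfill\\
The function $\Psi$ is lower semicontinuous on $\R_+^2$ and vanishes exactly on the diagonal. We use two elementary bounds:
\begin{gather}
\Psi(x;y)\ge(\sqrt x-\sqrt y)^2\qquad(x,y\ge0),\label{sqrt}\\
\tfrac12\min\{x,y\}\log^2(x/y)\le\Psi(x;y)\le\tfrac12\max\{x,y\}\log^2(x/y)\qquad(x,y>0).\label{log}
\end{gather}
The first follows from $\log(x/y)\ge2(1-\sqrt{y/x})$. The second follows from $\Psi(x;y)=\int_0^{\log(x/y)}s\,ye^s\,ds$, since $ye^s$ lies between $x$ and $y$.

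The next lemma is standard (cf.\ \cite{HJ72} and \cite[Proposition 2.1]{DFT17}); we include its proof.

\begin{lemma}\label{lem:G}
The only $\zz\in\R_+^N$ with $\Q\zz=M$ and $G(\zz)=0$ is $\ww$. Moreover,
\begin{equation}\label{RG}
\RR(\zz)\cdot\log(\zz/\ww)=-G(\zz)\qquad\text{for all }\zz\in\R_{>0}^N .
\end{equation}
\end{lemma}

\begin{proof}
Put $\uu=\zz/\ww$. Multiplying \eqref{cb} for $\ww$ by $\uu^y$ gives, for every complex $y$,
\begin{equation}\label{cbu}
\sum_{r:\,y_r=y}k_r\ww^{y_r}\uu^{y_r}=\sum_{r:\,y_r'=y}k_r\ww^{y_r}\uu^{y_r'} .
\end{equation}
If $G(\zz)=0$, then $\uu^{y_r'}=\uu^{y_r}$ for all $r$, so \eqref{cbu} says that $\zz$ is a complex balance equilibrium. If also $\Q\zz=M$, then $\zz$ is strictly positive by (H), and thus $W\log\uu=0$. By \eqref{ker}, $\sum_i(z_i-c_{i,\infty})\log(z_i/c_{i,\infty})=0$, which forces $\zz=\ww$.

For \eqref{RG}, the definitions give $\RR(\zz)\cdot\log\uu+G(\zz)=\sum_rk_r\ww^{y_r}(\uu^{y_r'}-\uu^{y_r})$. This vanishes, as one sees by summing \eqref{cbu} over $y$.
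\end{proof}

\begin{proposition}[Pointwise estimate]\label{prop}\hfill\\
Let $\mathfrak C=\{\ba\in\R_+^N:\ \Q\ba=M,\ E(\ba|\ww)\le K\}$. There is $\Lambda>0$, depending only on the network with its rate constants, $M$ and $K$, such that
\begin{equation}\label{point}
E(\ba|\ww)\le\Lambda\bigl(E(\zz|\ba)+G(\zz)\bigr)\qquad\text{for all }\zz\in\R_+^N,\ \ba\in\mathfrak C .
\end{equation}
\end{proposition}

\begin{proof}
Write $H(\zz,\ba)=E(\zz|\ba)+G(\zz)$ and $U=\prod_{i}\bigl(\tfrac12c_{i,\infty},2c_{i,\infty}\bigr)$.

\medskip
\noindent{\bf Step 1} (Both points lie in $U$). Let $p=\log(\ba/\ww)$ and $q=\log(\zz/\ww)$. All arguments of $\Psi$ that occur in $E(\ba|\ww)$ and $H(\zz,\ba)$ lie between two fixed positive constants. Hence \eqref{log} gives
\begin{equation}\label{quad}
E(\ba|\ww)\lesssim|p|^2,\qquad|p-q|^2\lesssim E(\zz|\ba),\qquad|Wq|^2\lesssim G(\zz).
\end{equation}
By the mean value theorem, $a_i-c_{i,\infty}=\theta_ip_i$ with $\frac12c_{i,\infty}\le\theta_i\le2c_{i,\infty}$. Since $\Q(\ba-\ww)=0$, \eqref{ker} allows us to write $\ba-\ww=W^\top\zeta$. Choosing $\zeta$ by a fixed linear right inverse of $W^\top$ on its range, we have $|\zeta|\lesssim|\ba-\ww|\lesssim|p|$. Therefore
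\begin{equation}\label{birch}
|p|^2\lesssim(\ba-\ww)\cdot p=\zeta\cdot Wp\lesssim|p|\,|Wp| .
\end{equation}
It follows that $|p|\lesssim|Wp|\lesssim|p-q|+|Wq|$. By \eqref{quad}, $E(\ba|\ww)\le\Lambda_1H(\zz,\ba)$ for some constant $\Lambda_1$.

\medskip
\noindent{\bf Step 2} (All other pairs). The set $A=(\R_+^N\times\mathfrak C)\setminus(U\times U)$ is closed, and $H$ is lower semicontinuous. By \eqref{sqrt}, $\mathfrak C$ is bounded and $H(\zz,\ba)\to\infty$ as $|\zz|\to\infty$, uniformly in $\ba\in\mathfrak C$. So $H$ attains its infimum $\delta$ over $A$. If $H(\zz,\ba)=0$ with $\ba\in\mathfrak C$, then $\zz=\ba$ and $G(\ba)=0$, so $\zz=\ba=\ww\in U$ by Lemma \ref{lem:G}. Thus $\delta>0$, and $E(\ba|\ww)\le K\le(K/\delta)H(\zz,\ba)$ on $A$.

\medskip
Hence \eqref{point} holds with $\Lambda=\max\{\Lambda_1,K/\delta\}$.
\end{proof}

\subsection{Convergence to equilibrium for the reaction-diffusion system}\label{sec:pde}\hfill\\
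We recall the Logarithmic Sobolev inequality: there is $C_{LSI}>0$, depending only on $\Omega$, such that
\begin{equation}\label{lsi}
\int_\Omega\frac{|\nabla f|^2}{f}\,dx\ge C_{LSI}\int_\Omega\Psi(f;\overline f)\,dx\qquad\text{for all }0\le f\in L^1(\Omega).
\end{equation}
It is a classical consequence of the Sobolev and Poincar\'e inequalities on $\Omega$, see \cite[Chapters 5 and 6]{BGL14}.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(a)}]
Writing $\log(c_i/c_{i,\infty})=\log(c_i/\overline{c_i})+\log(\overline{c_i}/c_{i,\infty})$, we obtain
\begin{equation}\label{add}
\E(\cc|\ww)=\int_\Omega E(\cc(x)|\overline{\cc})\,dx+E(\overline{\cc}|\ww).
\end{equation}
(A component with $\overline{c_i}=0$ vanishes a.e.\ and contributes $c_{i,\infty}$ to both sides.) Now apply \eqref{point} with $\ba=\overline{\cc}$ and $\zz=\cc(x)$, integrate over $\Omega$, and use \eqref{lsi}. With $\kappa=\min\{1,\,C_{LSI}\min_id_i\}$, this gives
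\[
\E(\cc|\ww)\le(1+\Lambda)\int_\Omega\bigl(E(\cc(x)|\overline{\cc})+G(\cc(x))\bigr)dx\le\frac{1+\Lambda}{\kappa}\,\D(\cc).
\]
This is \eqref{eed} with $\lambda=\lambda(K):=\kappa/(1+\Lambda)$.
\end{proof}

\begin{remark}
As in \cite{DFT17,FT18}, the rate is not fully explicit. The only constant that is not computed is the finite-dimensional minimum $\delta$, which does not depend on $\Omega$ or on the $d_i$.
\end{remark}

Part (b) follows from (a) by the usual Gronwall argument. To apply (a) along a solution, we need the conservation of mass and the bound of the entropy by its initial value. These two facts are used without proof in \cite{DFT17}. We obtain them, together with existence, from the following result.

\begin{theorem}[Fischer, {\cite[Theorem 1]{Fis15} and \cite[Proposition 5]{Fis17}}]\label{fischer}\hfill\\
Let $\RR:\R_+^N\to\R^N$ be locally Lipschitz, with $R_i(\zz)\ge0$ whenever $z_i=0$. Let $\mu\in\R^N$ be such that $\RR(\zz)\cdot(\log\zz+\mu)\le0$ on $\R_{>0}^N$, and put $h_\mu(\zz)=\sum_iz_i(\log z_i+\mu_i-1)$. If $\cc_0\in L^1(\Omega)^N$ is nonnegative and $\int_\Omega h_\mu(\cc_0)\,dx<\infty$, then \eqref{sys} has a global renormalised solution, and every renormalised solution satisfies
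\[
\int_\Omega h_\mu(\cc(t))\,dx\le\int_\Omega h_\mu(\cc_0)\,dx\qquad\text{for a.a. }t>0 .
\]
\end{theorem}

\noindent (Fischer states the sign condition on $\R_+^N$. With $0\log0=0$, it extends from $\R_{>0}^N$ to the boundary by the other two assumptions on $\RR$.)

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(b)}]
The mass action term is polynomial, and $R_i(\zz)\ge0$ if $z_i=0$. By \eqref{RG} and $\Q\RR=0$, Theorem \ref{fischer} applies with $\mu=-\log\ww+jv$, for every row $v$ of $\Q$ and every $j\in\mathbb Z$ (with $\mu=-\log\ww$ if $m=0$). So a renormalised solution exists. Let $\cc$ be any such solution, and put $\eta(t)=\E(\cc(t)|\ww)$ and $K_0=\E(\cc_0|\ww)$. For a.a.\ $t$ and all $j$ and $v$,
\[
\eta(t)+j\,v\cdot\bigl(\overline{\cc}(t)-\overline{\cc_0}\bigr)\le K_0 .
\]
Taking $j=0$ and then $j\to\pm\infty$, we find
\begin{equation}\label{apriori}
\eta(t)\le K_0\quad\text{and}\quad\Q\,\overline{\cc}(t)=M\qquad\text{for a.a. }t>0 .
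\end{equation}
(The conservation law, and the idea of deriving it from the entropy, are also due to Fischer \cite[Proposition 6]{Fis17}.) We may assume $K_0>0$, since otherwise $\cc\equiv\ww$.

Now assume \eqref{law}, and suppose that $\eta\le L$ a.e.\ on $(t_0,\infty)$ for some $L>0$ and $t_0\ge0$. By \eqref{add} and \eqref{apriori}, part (a) with $L$ in place of $K$ applies to $\cc(t)$ for a.a.\ $t>t_0$. Then \eqref{law} shows that $\eta(t)+\lambda(L)\int_{t_0}^t\eta$ is essentially nonincreasing. Thus $(e^{\lambda(L)t}\eta)'\le0$ in the sense of distributions on $(t_0,\infty)$, and
\[
\eta(t)\le Le^{-\lambda(L)(t-t_0)}\qquad\text{for a.a. }t>t_0 .
\]
We use this with $L=K_0$ and $t_0=0$. It shows that $\eta\le K$ a.e.\ after the time $t_1=\lambda(K_0)^{-1}\max\{0,\log(K_0/K)\}$. Using it again with $L=K$ and $t_0=t_1$, we get $\eta(t)\le\max\{K,K_0\}\,e^{-\lambda(K)(t-t_1)}$ for a.a.\ $t>0$.

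Finally, the Cauchy--Schwarz inequality and \eqref{sqrt} give the Csisz\'ar--Kullback--Pinsker type bound
\[
\sum_{i}\|c_i-c_{i,\infty}\|_{L^1(\Omega)}^2
\le\sum_i\|\sqrt{c_i}+\sqrt{c_{i,\infty}}\|^2\,\|\sqrt{c_i}-\sqrt{c_{i,\infty}}\|^2
\le\bigl(\sqrt{K_0}+2\max_i\sqrt{c_{i,\infty}}\bigr)^2\,\eta .
\]
This proves \eqref{decay} for a.a.\ $t$. For the weakly continuous representative it then holds for all $t$, because the $L^1$-norm is weakly lower semicontinuous.
\end{proof}

\section{Appendix}

We check that a renormalised solution satisfying \eqref{apriori} has a representative that is weakly continuous with values in $L^1(\Omega)^N$. This is needed only to replace ``almost all $t$'' by ``all $t$'' in \eqref{decay}.

The set $\mathcal B=\{\boldsymbol f\ge0:\E(\boldsymbol f|\ww)\le K_0\}$ is convex, closed and uniformly integrable, hence weakly compact in $L^1(\Omega)^N$. It contains $\cc(t)$ for a.a.\ $t$. Let $\chi\in C_c^\infty(\R^N;[0,1])$ equal $1$ near the origin. In \eqref{renorm}, take $\xi(\zz)=z_i\chi(\zz/j)$ and let $\psi$ be a monomial in $x$. The right-hand side is continuous in $T$. As $j\to\infty$, $\xi(\boldsymbol f)\to f_i$ in $L^1(\Omega)$ uniformly on $\mathcal B$, by uniform integrability. Hence each moment $t\mapsto\int_\Omega c_i(t)\psi\,dx$ agrees a.e.\ with a continuous function.

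These countably many moments separate the points of $\mathcal B$. They therefore map $\mathcal B$, with its weak topology, homeomorphically onto a compact subset of $\R^{\mathbb N}$. The image of $\cc(t)$ agrees a.e.\ with a continuous curve, which must stay in this compact set. The preimage of that curve is the required representative.

\end{document}
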